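\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Definition}{Definition}
\newtheorem{Question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title[Optimal Hilbert space embeddings of finite quotients]{Optimal Hilbert space embeddings of quotients by finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an embedding of a metric space $X$ into Hilbert space yields an embedding of its quotient by a finite group $G$ of isometries with the same control functions, up to a factor $O(\sqrt{\log|G|})$. In particular, $\R^n/G$ has Euclidean distortion $O(\sqrt{\log|G|})$, where the best previous bound was polynomial in $|G|$. The factor is optimal for every abelian group, and optimal up to $O(\sqrt{\log\log|G|})$ for every group. We also answer a question of Weighill by showing that coarse embeddability passes to images under coarsely $n$-to-$1$ maps, and even under maps of subexponential multiplicity.
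\end{abstract}

\maketitle

\section{Introduction}

Yu proved that a discrete space of bounded geometry satisfies the coarse Baum--Connes conjecture as soon as it coarsely embeds into Hilbert space~\cite{yu}. This gives good reason to ask which constructions preserve embeddability. Weighill~\cite{weighill} showed that passing from $X$ to the orbit space $X/G$ of a finite group of isometries is one of them.

Applications call for a quantitative statement. In invariant machine learning the data lie in an orbit space $\R^n/G$, and an embedding into Hilbert space is useful only to the extent that it preserves distances~\cite{cimp, bdmqv}. The groups involved are large: for clouds of $k$ points, $G$ has order $k!$. The estimates of~\cite{weighill} replace the control functions by their square roots and lose a further factor involving $|G|!$.

Our main result determines the true loss. All logarithms are natural.

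\begin{Theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let a finite group $G$ of order at least $2$ act by isometries on a metric space $X$. Suppose that $f$ maps $X$ to a Hilbert space and that
\[
\rho_-(d(x,y)) \le \|f(x)-f(y)\| \le \rho_+(d(x,y)) \qquad (x,y\in X)
\]
for some non-decreasing $\rho_\pm\colon[0,\infty)\to[0,\infty)$. Then there is a map $\phi$ from $X/G$ to a Hilbert space such that
\[
\frac{\rho_-(d([x],[y]))}{C\sqrt{\log |G|}} \le \|\phi([x])-\phi([y])\| \le \rho_+(d([x],[y])) \qquad (x,y\in X).
\]
\end{Theorem}

Write $c_2(X)$ for the Euclidean distortion of $X$. Blum-Smith, Derksen, Mixon, Qaddura and Vose~\cite{bdmqv} define the \emph{Euclidean contortion} $\Upsilon(G)$ as the supremum of $c_2(V/G)$ over all finite-dimensional orthogonal representations $V$ of $G$. Taking $f$ to be the identity in Theorem~\ref{thm:main} gives
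\[
\Upsilon(G)\le C\sqrt{\log|G|}.
\]
Our second result shows that this is optimal, and nearly so for each individual group.

\begin{Theorem}\label{thm:sharp}
Every finite abelian group $G$ satisfies $\Upsilon(G)\ge \frac{1}{20\pi}\sqrt{\log|G|}$. Every finite group $G$ of order at least $3$ satisfies $\Upsilon(G)\ge c\sqrt{\log|G|/\log\log|G|}$, where $c>0$ is an absolute constant.
\end{Theorem}

The closest earlier results are the following.
\begin{itemize}
\item Using the max filters of~\cite{cimp}, Mixon and Qaddura~\cite{mq} obtained the estimate $\Upsilon(G)\le 4e^{3/2}|G|^{5/2}\sqrt{\log(e|G|)}$. To our knowledge this was the best general bound; see~\cite{bdmqv, anderson}.
\item The inequality $c_2(X/G)\le\Upsilon(G)\,c_2(X)$ is proved in~\cite{bdmqv}, where $\Upsilon(G)$ is also computed for $|G|\le3$. We use their argument to reduce Theorem~\ref{thm:main} to linear actions.
\item For clouds of $k$ points with the $2$-Wasserstein distance, sorting-based embeddings achieve distortion $O(k^2)$ in every dimension~\cite{dwtfb}. Theorem~\ref{thm:main} gives $O(\sqrt{k\log k})$.
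\item Khot and Naor~\cite{kn} proved lower bounds for flat tori and for quotients of the Hamming cube by codes. The latter already give the order $\sqrt{\log|G|}$ for elementary abelian $2$-groups. Theorem~\ref{thm:sharp} adapts their Fourier method.
\end{itemize}

Weighill's theorem can also be strengthened qualitatively. The quotient map $X\to X/G$ is coarsely $|G|$-to-$1$, and such maps preserve several other coarse properties~\cite{mv, dv}. Question~1 of~\cite{weighill} asks whether all surjective coarsely $n$-to-$1$ maps preserve coarse embeddability into Hilbert space. They do, and $n$ may even grow with the scale. Let $N_f(R)$ be the number of uniformly bounded sets needed to cover the preimage under $f$ of a ball of radius $R$ (Definition~\ref{def:mult}).

\begin{Theorem}\label{thm:mult}
Let $f\colon X\to Y$ be a bornologous surjection of metric spaces with
\[
\liminf_{R\to\infty}\frac{\log N_f(R)}{R}=0.
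\]
If $X$ coarsely embeds into a Hilbert space, then so does $Y$. In particular, this holds when $f$ is a coarsely $n$-to-$1$ surjection.
\end{Theorem}

Exponential growth of $N_f$ cannot be allowed (Remark~\ref{rem:exp}).

Most of the work lies in proving Theorem~\ref{thm:main} for $X=\R^n$. We blur each orbit with Gaussian noise at every dyadic scale and take the square roots of the resulting densities. Each scale is weighted by the error made in recovering a random point of the orbit from a noisy observation of it. Since that point has entropy at most $\log|G|$, an identity of Guo, Shamai and Verd\'u~\cite{gsv} bounds the total cost of all the scales. Periodized Gaussians were used to embed flat tori in~\cite{hr, art}, and the idea of weighting scales against a logarithmic budget comes from measured descent~\cite{klmn}.

Section~\ref{sec:prelim} fixes definitions and notation. In Section~\ref{sec:bounds} we construct the embedding of $\R^n/G$ and bound it from below and above. Theorems~\ref{thm:main}, \ref{thm:sharp} and~\ref{thm:mult} are proved in Section~\ref{sec:embed}. We close with an application to flat orbifolds and two questions.

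\section{Preliminaries}\label{sec:prelim}

When a finite group $G$ acts on $X$ by isometries, we write $[x]$ for the orbit of $x$ and give $X/G$ the metric $d([x],[y])=\min_{h\in G}d(x,hy)$.

\begin{Definition}
A map $f\colon X\to Y$ of metric spaces has \emph{control functions} $\rho_\pm$ if these are non-decreasing and $\rho_-(d(x,x'))\le d(f(x),f(x'))\le\rho_+(d(x,x'))$ for all $x,x'$. It is a \emph{coarse embedding} if $\rho_-$ can be chosen unbounded, and it is \emph{bornologous} if the upper bound holds for some $\rho_+$. The \emph{Euclidean distortion} $c_2(X)$ is the infimum of those $D$ for which some map from $X$ to a Hilbert space has control functions $t$ and $Dt$.
\end{Definition}

\begin{Definition}\label{def:mult}
For $f\colon X\to Y$ and $R>0$, the \emph{multiplicity} $N_f(R)$ is the least $n$ for which there is an $S<\infty$ such that the preimage of every closed ball of radius $R$ is a union of at most $n$ sets of diameter at most $S$. If there is no such $n$, then $N_f(R)=\infty$. A bornologous map is \emph{coarsely $n$-to-$1$} if $N_f(R)\le n$ for all $R$.
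\end{Definition}

Now let $G$ act orthogonally on $\R^n$, and write $|\cdot|$ for the Euclidean norm. Let $\mathbf g$ be a uniformly random element of $G$ and let $Z$ be an independent standard Gaussian vector. For $x\in\R^n$ and $\sigma>0$ put
\[
W_{x,\sigma}=\mathbf g(x+\sigma Z).
\]
The pair $(\mathbf g,W_{x,\sigma})$ has the same law as $(\mathbf g,\mathbf gx+\sigma Z)$. So if $\gamma_\sigma$ is the density of $\sigma Z$, then $W_{x,\sigma}$ has density
\[
p_{x,\sigma}(w)=\frac1{|G|}\sum_{h\in G}\gamma_\sigma(w-hx).
\]
We will use the unit vector $\psi_\sigma(x)=\sqrt{p_{x,\sigma}}\in L^2(\R^n)$ and the total variation distance
\[
\Delta_\sigma(x,y)=\frac12\int|p_{x,\sigma}-p_{y,\sigma}|.
\]
Convolution with a probability density contracts $L^1$, so $\Delta_\sigma(x,y)$ is non-increasing in $\sigma$. Translating the Gaussian measure shows that, for Borel $F\ge0$,
\begin{equation}\label{eq:shift}
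\E F(\mathbf g,W_{y,\sigma})=\E\big[F(\mathbf g,W_{x,\sigma})L\big],
\qquad
L=\exp\Big(\frac{\langle Z,y-x\rangle}{\sigma}-\frac{|y-x|^2}{2\sigma^2}\Big).
\end{equation}
Here $\E(L-1)^2=e^{|x-y|^2/\sigma^2}-1$.

\begin{Definition}
The \emph{recovery errors} of $x$ at scale $\sigma$ are
\[
r_\sigma(x)=\inf_T\E|\mathbf gx-T(W_{x,\sigma})|,
\qquad
m_\sigma(x)=\inf_T\big(\E|\mathbf gx-T(W_{x,\sigma})|^2\big)^{1/2},
\]
where $T$ ranges over Borel maps $\R^n\to\R^n$.
\end{Definition}

The second infimum is attained by the conditional expectation of $\mathbf gx$. It is non-decreasing in $\sigma$, because a noisier observation can be simulated by adding independent noise. We have $r_\sigma(x)\le m_\sigma(x)\le|x|$, and $r_\sigma$, $m_\sigma$ and $\psi_\sigma$ are all $G$-invariant. Replacing $T(w)$ by a nearest point of $[x]$ at most doubles the error. Hence
\begin{equation}\label{eq:decode}
r_\sigma(x)<b\quad\Longrightarrow\quad \E|\mathbf gx-\hat g(W_{x,\sigma})x|<2b\ \text{ for some Borel }\hat g\colon\R^n\to G.
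\end{equation}

Finally, we need the following identity, in which $I$ is mutual information.

\begin{Theorem}[Guo--Shamai--Verd\'u \cite{gsv}]\label{thm:gsv}
Let $U$ be a random vector in $\R^n$ with $\E|U|^2<\infty$, and let $Z$ be an independent standard Gaussian vector. Then for $t>0$,
\[
\frac{d}{dt}\,I(U;\sqrt t\,U+Z)=\frac12\,\E\big|U-\E[U\mid\sqrt t\,U+Z]\big|^2.
\]
\end{Theorem}

\section{Bounds on the smoothed orbit map}\label{sec:bounds}

Throughout this section, $G$ is a finite group of order at least $2$ acting orthogonally on $\R^n$. Let $P=\frac1{|G|}\sum_{h\in G}h$ be the orthogonal projection onto the fixed vectors, and set
\[
\eps=2^{-10},\qquad \D=\{2^j: j\in\mathbb Z\},\qquad a_\sigma(x)=\max\Big(r_\sigma(x)-\frac{\eps\sigma}{4},\,0\Big).
\]
The \emph{smoothed orbit map} is the $G$-invariant map
\[
\Phi(x)=\big(Px,\ (\Phi_\sigma(x))_{\sigma\in\D}\big),\qquad \Phi_\sigma(x)=a_\sigma(x)\,\psi_{\sigma/64}(x).
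\]
Proposition~\ref{prop:upper} will show that it takes values in the Hilbert space $\R^n\oplus\bigoplus_{\sigma\in\D}L^2(\R^n)$. We have not tried to optimize constants. The first two lemmas are used for both the lower and the upper bound.

\begin{Lemma}\label{lem:hell}
For all $x,y\in\R^n$ and $\sigma>0$,
\[
\Delta_\sigma(x,y)\le\|\psi_\sigma(x)-\psi_\sigma(y)\|\le\frac{|x-y|}{2\sigma}.
\]
\end{Lemma}
\begin{proof}
The first inequality is Cauchy--Schwarz applied to $|p-q|=|\sqrt p-\sqrt q|(\sqrt p+\sqrt q)$. For the second, the reverse triangle inequality in $\ell^2(G)$ gives
\begin{align*}
\|\psi_\sigma(x)-\psi_\sigma(y)\|^2
&\le\frac1{|G|}\sum_{h\in G}\int\Big(\sqrt{\gamma_\sigma(w-hx)}-\sqrt{\gamma_\sigma(w-hy)}\Big)^2dw\\
&=2-2e^{-|x-y|^2/(8\sigma^2)}\le\frac{|x-y|^2}{4\sigma^2}.\qedhere
\end{align*}
\end{proof}

\begin{Lemma}\label{lem:budget}
For every $x\in\R^n$,
\[
\sum_{\sigma\in\D}\frac{m_\sigma(x)^2}{\sigma^2}\le\frac83\log|G|.
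\]
\end{Lemma}
\begin{proof}
Apply Theorem~\ref{thm:gsv} to $U=\mathbf gx$. The mutual information lies between $0$ and the entropy of $U$, which is at most $\log|G|$. Therefore
\[
\int_0^\infty m_{1/\sqrt t}(x)^2\,dt\le2\log|G|.
\]
The intervals $(\frac1{4\sigma^2},\frac1{\sigma^2}]$ with $\sigma\in\D$ are disjoint. The one indexed by $\sigma$ has length $\frac3{4\sigma^2}$, and on it the integrand is at least $m_\sigma(x)^2$.
\end{proof}

We now work towards the lower bound. Until the end of Proposition~\ref{prop:lower}, fix two distinct orbits and choose representatives $x,y$ with
\[
\delta:=d([x],[y])=|x-y|>0.
\]
Call a scale $\sigma\in\D$ \emph{quiet} if
\[
r_\sigma(x)+r_\sigma(y)<\eps\max(\delta,\sigma).
\]
By Lemma~\ref{lem:budget}, all sufficiently small scales are quiet. The plan is to show that the two blurred orbits can be told apart for as long as the scales remain quiet. The first scale that is not quiet then carries enough weight to detect $\delta$.

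For scales below $\delta$ we use the standard statistical device of splitting one Gaussian observation into two.

\begin{Lemma}\label{lem:small}
If $\sigma\in\D$ is quiet and $\sigma\le\delta/4$, then $\Delta_{\sigma/2}(x,y)\ge\frac12$.
\end{Lemma}
\begin{proof}
Suppose we observe $W=U+\frac{\sigma}{\sqrt2}Z$, where either $U=\mathbf gx$ or $U=\mathbf gy$. We describe a randomized test between these two hypotheses. Draw an independent standard Gaussian vector $Z'$ and form
\[
W_\pm=W\pm\frac{\sigma}{\sqrt2}Z'=U+\sigma Z_\pm,\qquad Z_\pm=\frac{Z\pm Z'}{\sqrt2}.
\]
The vectors $Z_\pm$ are standard Gaussian, and $U,Z_+,Z_-$ are independent. Both $r_\sigma(x)$ and $r_\sigma(y)$ are less than $\eps\delta$. So by~\eqref{eq:decode} there are Borel functions $\hat x\in[x]$ and $\hat y\in[y]$ of $W_+$ such that $\E|U-\hat x|<2\eps\delta$ under the first hypothesis and $\E|U-\hat y|<2\eps\delta$ under the second. The test chooses the first hypothesis if and only if $W_-$ is closer to $\hat x$ than to $\hat y$.

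Assume $U=\mathbf gx$. By Markov's inequality, $|U-\hat x|\le\delta/4$ except with probability at most $8\eps$. Let $u=(\hat y-\hat x)/|\hat y-\hat x|$. If the test errs, then
\[
\langle W_--\hat x,u\rangle\ge\tfrac12|\hat y-\hat x|\ge\delta/2.
\]
When $|U-\hat x|\le\delta/4$, this forces $\langle Z_-,u\rangle\ge\delta/(4\sigma)\ge1$. Since $u$ is independent of $Z_-$, the variable $\langle Z_-,u\rangle$ is standard normal. The test therefore errs with probability at most $8\eps+0.16<\frac14$. The same argument applies when $U=\mathbf gy$.

The probabilities of choosing the first hypothesis in the two cases thus differ by at least $\frac12$. Hence $\Delta_{\sigma/2}(x,y)\ge\Delta_{\sigma/\sqrt2}(x,y)\ge\frac12$.
\end{proof}

A run of quiet scales above $\delta$ forces a gap in the distances within each orbit. The proof is Le Cam's two-point argument.

\begin{Lemma}\label{lem:gap}
Let $\sigma\in\D$, and suppose that every $\tau\in\D$ with $\tau\le\sigma$ is quiet. If $z\in\{x,y\}$ and $h\in G$ satisfy $|hz-z|\le\sigma$, then $|hz-z|\le4\eps\delta$.
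\end{Lemma}
\begin{proof}
We may assume $s=|hz-z|>0$. Take $\tau\in\D$ with $s\le\tau<2s$; then $\tau\le\sigma$. Since $\mathbf gh$ is also uniform on $G$, for every Borel $T$ the error $\E|\mathbf gz-T(W_{z,\tau})|$ equals
\[
\frac1{2|G|}\sum_{g\in G}\int\Big(|gz-T(w)|\,\gamma_\tau(w-gz)+|ghz-T(w)|\,\gamma_\tau(w-ghz)\Big)dw.
\]
By the triangle inequality, and Lemma~\ref{lem:hell} for the trivial group (its proof does not use $|G|\ge2$), each integral is at least
\[
s\int\min\big(\gamma_\tau(w-gz),\gamma_\tau(w-ghz)\big)\,dw\ge s\Big(1-\frac s{2\tau}\Big)\ge\frac s2.
\]
Thus $s/4\le r_\tau(z)<\eps\max(\delta,2s)$. As $2\eps<\frac14$, it follows that $s<4\eps\delta$.
\end{proof}

\begin{Lemma}\label{lem:large}
Let $\sigma\in\D$ with $\sigma\ge4\delta$, and suppose that every $\tau\in\D$ with $\tau\le\sigma$ is quiet. Then $\Delta_\sigma(x,y)\ge\delta/(4\sigma)$.
\end{Lemma}
\begin{proof}
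Let $K=\{h\in G:|hx-x|\le\sigma\}$. By Lemma~\ref{lem:gap}, each $h\in K$ moves $x$ by at most $4\eps\delta$. A product of two such elements moves $x$ by at most $8\eps\delta\le\sigma$, so $K$ is a subgroup. Each $h\in K$ moves $y$ by at most $2\delta+4\eps\delta\le\sigma$, and hence, by Lemma~\ref{lem:gap} again, by at most $4\eps\delta$. Consequently the vector
\[
v=\frac1{|K|}\sum_{h\in K}h(y-x),
\]
which is the orthogonal projection of $y-x$ onto the $K$-fixed vectors, satisfies $(1-8\eps)\delta\le|v|\le\delta$. The unit vector $u=v/|v|$ is fixed by $K$, and $\langle y-x,u\rangle=|v|$.

Write $W=W_{x,\sigma}$. Since $r_\sigma(x)<\eps\sigma$, we can use~\eqref{eq:decode} to choose $\hat g$ with $\E|\mathbf gx-\hat g(W)x|<2\eps\sigma$. By Markov's inequality, the event
\[
B=\{\hat g(W)^{-1}\mathbf g\notin K\}=\{|\mathbf gx-\hat g(W)x|>\sigma\}
\]
has probability at most $2\eps$. Let $F$ be the indicator function of the set
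\[
\{w\in\R^n:\langle\hat g(w)^{-1}w-x,u\rangle>0\}.
\]
Outside $B$ we have $\hat g(W)^{-1}W=h(x+\sigma Z)$ for some $h\in K$. Because $h$ fixes $u$, this gives $F(W)=\mathbf 1_{\{\langle Z,u\rangle>0\}}$ outside $B$. By~\eqref{eq:shift} and Cauchy--Schwarz,
\begin{align*}
\Delta_\sigma(x,y)&\ge\E F(W_{y,\sigma})-\E F(W)=\E[F(W)(L-1)]\\
&\ge\E\big[\mathbf 1_{\{\langle Z,u\rangle>0\}}(L-1)\big]-\E\big[\mathbf 1_B|L-1|\big]\\
&\ge\Prob\big(-|v|/\sigma<\langle Z,u\rangle\le0\big)-\sqrt{2\eps}\,\sqrt{e^{\delta^2/\sigma^2}-1}.
\end{align*}
The standard normal density exceeds $\frac13$ on $[-\frac14,0]$, and $e^{t}-1\le2t$ on $[0,1]$. So the last line is at least
\[
\Big(\frac{1-8\eps}3-2\sqrt\eps\Big)\frac\delta\sigma\ge\frac{\delta}{4\sigma}.\qedhere
\]
\end{proof}

\begin{Proposition}\label{prop:lower}
Either $|Px-Py|\ge\delta/2$, or $\|\Phi_\sigma(x)-\Phi_\sigma(y)\|\ge2^{-13}\delta$ for some $\sigma\in\D$.
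\end{Proposition}
\begin{proof}
If every scale is quiet, then by Lemma~\ref{lem:gap} every element of $G$ moves $x$ and $y$ by at most $4\eps\delta$. In that case $|Px-Py|\ge(1-8\eps)\delta\ge\delta/2$.

Otherwise let $\sigma$ be the smallest scale that is not quiet. Then
\begin{equation}\label{eq:weight}
a_\sigma(x)+a_\sigma(y)\ge r_\sigma(x)+r_\sigma(y)-\frac{\eps\sigma}2\ge\frac\eps2\max(\delta,\sigma).
\end{equation}
If $\sigma\ge8\delta$, then Lemma~\ref{lem:large} at scale $\sigma/2$ gives $\Delta_{\sigma/64}(x,y)\ge\Delta_{\sigma/2}(x,y)\ge\delta/(2\sigma)$. If $\sigma<8\delta$, then Lemma~\ref{lem:small} at scale $\sigma/32$ gives $\Delta_{\sigma/64}(x,y)\ge\frac12$. In both cases Lemma~\ref{lem:hell} yields
\begin{equation}\label{eq:angle}
\|\psi_{\sigma/64}(x)-\psi_{\sigma/64}(y)\|\ge\frac{\delta}{2\max(\delta,\sigma)}.
\end{equation}
For unit vectors $\psi,\psi'$ and real numbers $a,b\ge0$, the bound $\|\psi-\psi'\|\le2$ gives
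\[
\|a\psi-b\psi'\|^2=(a-b)^2+ab\|\psi-\psi'\|^2\ge\frac{(a+b)^2}4\|\psi-\psi'\|^2.
\]
With~\eqref{eq:weight} and~\eqref{eq:angle}, this shows $\|\Phi_\sigma(x)-\Phi_\sigma(y)\|\ge\eps\delta/8=2^{-13}\delta$.
\end{proof}

For the upper bound we must control how fast the weights vary. From here on, $x$ and $y$ are arbitrary.

\begin{Lemma}\label{lem:regular}
For all $x,y\in\R^n$ and $\sigma>0$,
\[
r_\sigma(y)\le r_\sigma(x)+|x-y|+\sqrt2\,m_\sigma(x)\sqrt{e^{|x-y|^2/\sigma^2}-1}.
\]
\end{Lemma}
\begin{proof}
Write $W=W_{x,\sigma}$, and let $\E_w$ denote conditional expectation given $W=w$, as defined by Bayes' formula. Put $M(w)=\E_w[\mathbf gx]$ and $s(w)=(\E_w|\mathbf gx-M(w)|^2)^{1/2}$, so that $\E s(W)^2=m_\sigma(x)^2$.

Given a Borel map $T$, replace $T(w)$ by $M(w)$ at every $w$ where $\E_w|\mathbf gx-T(w)|>s(w)$. This does not increase $\E|\mathbf gx-T(W)|$. Afterwards Jensen's inequality gives $|T(w)-M(w)|\le s(w)$ for all $w$, and so
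\[
\E|\mathbf gx-T(W)|^2=m_\sigma(x)^2+\E|T(W)-M(W)|^2\le2m_\sigma(x)^2.
\]
The infimum defining $r_\sigma(x)$ may therefore be restricted to maps $T$ satisfying this last bound. For such $T$, \eqref{eq:shift} and Cauchy--Schwarz give
\begin{align*}
r_\sigma(y)&\le|x-y|+\E|\mathbf gx-T(W_{y,\sigma})|=|x-y|+\E\big[|\mathbf gx-T(W)|\,L\big]\\
&\le|x-y|+\E|\mathbf gx-T(W)|+\sqrt2\,m_\sigma(x)\big(\E(L-1)^2\big)^{1/2}.
\end{align*}
Now take the infimum over $T$.
\end{proof}

\begin{Proposition}\label{prop:upper}
The map $\Phi$ takes values in $\R^n\oplus\bigoplus_{\sigma\in\D}L^2(\R^n)$, and
\[
\|\Phi(x)-\Phi(y)\|\le2^{13}\sqrt{\log|G|}\;|x-y|\qquad(x,y\in\R^n).
\]
\end{Proposition}
\begin{proof}
Let $\ell=|x-y|$, and let $x_t$, $0\le t\le\ell$, be the unit speed segment from $x$ to $y$. Fix $\sigma\in\D$. By Lemma~\ref{lem:regular} and the bound $m_\sigma(x_t)\le|x_t|$, the function $t\mapsto r_\sigma(x_t)$ is Lipschitz. At any interior point where it is differentiable, applying that lemma to $x_t$ and $x_{t\pm h}$ and letting $h\to0$ gives
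\[
\Big|\frac d{dt}r_\sigma(x_t)\Big|\le1+\sqrt2\,\frac{m_\sigma(x_t)}\sigma.
\]
The derivative of $a_\sigma(x_t)$ vanishes almost everywhere on the set where $a_\sigma(x_t)=0$. Off that set it equals the derivative of $r_\sigma(x_t)$, and there $m_\sigma(x_t)\ge r_\sigma(x_t)>2^{-12}\sigma$. So for almost every $t$,
\[
\Big|\frac d{dt}a_\sigma(x_t)\Big|\le(2^{12}+\sqrt2)\frac{m_\sigma(x_t)}\sigma.
\]
A Lipschitz curve in Hilbert space is differentiable almost everywhere and is the integral of its derivative. By Lemma~\ref{lem:hell} the unit vector $\psi_{\sigma/64}(x_t)$ moves with speed at most $32/\sigma$, and $a_\sigma\le m_\sigma$. The product rule gives
\[
\Big\|\frac d{dt}\Phi_\sigma(x_t)\Big\|\le4130\,\frac{m_\sigma(x_t)}\sigma
\]
for almost every $t$. As $\D$ is countable, Cauchy--Schwarz and Lemma~\ref{lem:budget} now give
\[
\sum_{\sigma\in\D}\|\Phi_\sigma(x)-\Phi_\sigma(y)\|^2
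\le\ell\int_0^\ell\sum_{\sigma\in\D}\Big\|\frac d{dt}\Phi_\sigma(x_t)\Big\|^2dt
\le\frac83\cdot4130^2\,\ell^2\log|G|.
\]
After adding $|Px-Py|^2\le\ell^2$, the total is at most $2^{26}\ell^2\log|G|$. Since $\Phi(0)=0$, the case $y=0$ shows that $\Phi(x)$ has finite norm.
\end{proof}

Since $\Phi$ is $G$-invariant, Propositions~\ref{prop:lower} and~\ref{prop:upper} prove the following.

\begin{Theorem}\label{thm:linear}
Let a finite group $G$ of order at least $2$ act orthogonally on $\R^n$. Then for all $x,y\in\R^n$,
\[
2^{-13}\,d([x],[y])\le\|\Phi(x)-\Phi(y)\|\le2^{13}\sqrt{\log|G|}\;d([x],[y]).
\]
\end{Theorem}

\section{Embeddings of quotients into Hilbert space}\label{sec:embed}

\subsection{General orbit spaces}

We pass from linear actions to arbitrary ones by the equivariant embedding construction of~\cite[Section 2]{bdmqv}, keeping track of control functions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
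We take $C=2^{26}$. Suppose first that $X$ is finite, so that $f$ takes values in a finite-dimensional space $V$. Let $G$ act on $\bigoplus_{g\in G}V$ by $(hv)_g=v_{h^{-1}g}$, and define
\[
F(x)=|G|^{-1/2}\big(f(g^{-1}x)\big)_{g\in G}.
\]
Then $F(hx)=hF(x)$. Since $G$ acts on $X$ by isometries, $F$ has control functions $\rho_\pm$. Thus
\[
\rho_-(d(x,hy))\le|F(x)-hF(y)|\le\rho_+(d(x,hy))\qquad(h\in G).
\]
Taking minima over $h$ shows that the induced map $X/G\to(\bigoplus_gV)/G$ also has control functions $\rho_\pm$. Its composition with $\Phi/(2^{13}\sqrt{\log|G|})$ satisfies the required bounds, by Theorem~\ref{thm:linear}.

For general $X$, fix $o\in X/G$. Each finite set $A\subseteq X/G$ containing $o$ is the quotient of a finite invariant subset of $X$. So there is a map $\phi_A$ from $A$ to a Hilbert space $H_A$ with the required bounds and with $\phi_A(o)=0$. Extend $\phi_A$ by zero outside $A$. Choose an ultrafilter on the collection of these sets which contains $\{A:z\in A\}$ for every $z\in X/G$. Since $\|\phi_A(z)\|\le\rho_+(d(z,o))$, the family $(\phi_A(z))_A$ defines a point $\phi(z)$ of the ultraproduct of the $H_A$. This ultraproduct is a Hilbert space, and both bounds pass to the limit.
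\end{proof}

Let $\mathcal E^kH$ be the set of measures $\frac1k\sum_{i=1}^k\delta_{x_i}$ on a Hilbert space $H$. With the Wasserstein distance $\mathsf W_p$, it is the quotient by $S_k$ of the space $H^k$ with metric $(\frac1k\sum_i\|x_i-y_i\|^p)^{1/p}$.

\begin{Corollary}\label{cor:clouds}
Let $H$ be a Hilbert space and $k\ge2$. Then $c_2(\mathcal E^kH,\mathsf W_2)\le C\sqrt{k\log k}$. Moreover, there is a map $\phi$ from $\mathcal E^kH$ to a Hilbert space with
\[
\frac{\mathsf W_1(\alpha,\beta)}{C^2k\log k}\le\|\phi(\alpha)-\phi(\beta)\|^2\le \mathsf W_1(\alpha,\beta)\qquad(\alpha,\beta\in\mathcal E^kH).
\]
\end{Corollary}
\begin{proof}
We have $\log k!\le k\log k$. For $p=2$ the space $H^k$ is itself a Hilbert space, and Theorem~\ref{thm:main} applies to the identity. By Schoenberg~\cite{schoenberg}, the metric $\|x-y\|^{1/2}$ on $H$ embeds isometrically into a Hilbert space. Applying this embedding in each coordinate and scaling by $k^{-1/2}$ gives, for $p=1$, a map on $H^k$ with $\rho_\pm(t)=\sqrt t$. Theorem~\ref{thm:main} applies to this map too.
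\end{proof}

The second estimate appears in~\cite{weighill} with $16e\,k!$ in place of $C^2k\log k$.

\subsection{Optimality}

Following Khot and Naor~\cite{kn}, we look for an action whose invariant functions have no low nonzero Fourier frequencies. To treat all abelian groups at once, we first pass to a quotient whose exponent suits the group.

\begin{Lemma}\label{lem:chars}
Let $A$ be a nontrivial finite abelian group and let $n=\lceil8\log|A|\rceil$. There are an integer $q\ge2$ and characters $\chi_1,\dots,\chi_n$ of $A$, with values in the $q$-th roots of unity, with the following property. If $\nu\in\mathbb Z^n\cap(-q/2,q/2]^n$ is nonzero and $\prod_j\chi_j^{\nu_j}$ is trivial, then $|\nu|^2>n/6400$.
\end{Lemma}
\begin{proof}
Write $A$ additively and put $\ell=\log|A|$, so that $n\le10\ell$. For positive integers $q$ let $\theta(q)=\log|qA|-\ell/q$. We have $\theta(1)=0>\theta(|A|)$, and $\theta(q)>\theta(|A|)$ for $q>|A|$. So $\theta$ attains its minimum at some $q\ge2$. Set $B=A/qA$. For each divisor $d<q$ of $q$, minimality gives
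\begin{equation}\label{eq:multiples}
\log|dB|=\log|dA|-\log|qA|\ge\frac\ell d-\frac\ell q\ge\frac{\ell}{2d}\ge\frac n{20d}.
\end{equation}

Choose the $\chi_j$ independently and uniformly from the dual group $\widehat B\cong B$. For a nonzero $\nu$ in the stated range, $d=\gcd(\nu_1,\dots,\nu_n,q)$ is less than $q$. The character $\prod_j\chi_j^{\nu_j}$ is uniformly distributed over the $d$-th powers in $\widehat B$. By~\eqref{eq:multiples}, it is trivial with probability at most $e^{-n/(20d)}$.

Next we count the nonzero $\nu\in d\mathbb Z^n$ with $|\nu|^2\le n/6400$. There are none unless $d\le\sqrt n/80$. Put $s=(80d)^{-2}$. The vector $\mu=\nu/d$ satisfies $\|\mu\|_1\le|\mu|^2\le sn$, so the count is at most
\[
s^{-sn}\sum_{\mu\in\mathbb Z^n}s^{\|\mu\|_1}=s^{-sn}\Big(\frac{1+s}{1-s}\Big)^n\le e^{n(s\log(1/s)+3s)}\le e^{2n\sqrt s}=e^{n/(40d)}.
\]
The probability that the conclusion fails is therefore at most
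\[
\sum_{1\le d\le\sqrt n/80}e^{-n/(40d)}\le\sum_{1\le d\le\sqrt n/80}\frac{40d}n\le\frac1{160}<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $A$ be a nontrivial finite abelian group, and take $n$, $q$ and $\chi_j$ from Lemma~\ref{lem:chars}. Let $A$ act on $\mathbb C^n$ diagonally through the $\chi_j$. It preserves the set $\Omega$ of vectors whose coordinates are all $q$-th roots of unity. We claim that
\begin{equation}\label{eq:omega}
c_2(\Omega/A)\ge\frac{\sqrt{\log|A|}}{20\pi}.
\end{equation}
Let $\phi$ map $\Omega/A$ to a Hilbert space, which we may complexify, with control functions $t$ and $Dt$. Regard $\phi$ as a function on $\Omega$ and expand it as $\phi(z)=\sum_\nu b_\nu z^\nu$, with $\nu\in\mathbb Z^n\cap(-q/2,q/2]^n$. By invariance, $b_\nu=0$ unless $\prod_j\chi_j^{\nu_j}$ is trivial.

Let $z,z'$ be independent and uniform in $\Omega$. Put $\omega=e^{2\pi i/q}$, and let $z^{(j)}$ be $z$ with its $j$-th coordinate multiplied by $\omega$. Since $|1-\omega|\le2\pi/q$ and $|1-\omega^{\nu_j}|\ge4|\nu_j|/q$, Parseval's identity gives
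\[
\frac{4\pi^2nD^2}{q^2}\ge\sum_{j=1}^n\E\|\phi(z)-\phi(z^{(j)})\|^2\ge\frac{16}{q^2}\sum_\nu|\nu|^2\|b_\nu\|^2\ge\frac n{400q^2}\sum_{\nu\ne0}\|b_\nu\|^2.
\]
Hence
\[
\E\,d([z],[z'])^2\le\E\|\phi(z)-\phi(z')\|^2=2\sum_{\nu\neq0}\|b_\nu\|^2\le3200\pi^2D^2.
\]
For each $a\in A$, the variable $\operatorname{Re}\langle z,az'\rangle$ is a sum of $n$ independent centered variables with values in $[-1,1]$. By Hoeffding's lemma, the maximum of these $|A|$ sums has expectation at most $\sqrt{2n\log|A|}\le n/2$. Thus
\[
\E\,d([z],[z'])^2=2n-2\,\E\max_{a\in A}\operatorname{Re}\langle z,az'\rangle\ge n\ge8\log|A|.
\]
Comparing the two estimates proves~\eqref{eq:omega}, and with it the first assertion.

Now let $G$ be any finite group of order at least $3$. By a theorem of Sabatini~\cite[Theorem 1]{sabatini}, $G$ has a nilpotent subgroup $Q$ of class at most $2$ with $\log|Q|\ge c_0\log|G|/\log\log|G|$, where $c_0>0$ is absolute. The center of $Q$ and the quotient by the center are both abelian, and one of them has order at least $|Q|^{1/2}$. So some subgroup $K\le G$ has an abelian quotient $A$ with $|A|\ge|Q|^{1/2}$.

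Let $K$ act on $V=\mathbb C^n\oplus\R$ through $A$ on the first summand, as above, and trivially on the second. The induced representation $\widetilde V$ of $G$ is the orthogonal sum of the spaces $gV$ over the cosets $gK$. Send $z\in\Omega$ to $(z,t)\in V\subseteq\widetilde V$, where $t=\operatorname{diam}\Omega$. If $g\notin K$, then $(z,t)$ and $g(z',t)$ are orthogonal, so their distance exceeds $t$. It follows that $\Omega/A$ embeds isometrically into $\widetilde V/G$. The second assertion now follows from~\eqref{eq:omega}.
\end{proof}

\subsection{Maps of subexponential multiplicity}

We use an $L^1$ form of the embeddability criterion of Dadarlat and Guentner~\cite{dg}, and include its short proof.

\begin{Lemma}\label{lem:criterion}
A metric space $X$ coarsely embeds into a Hilbert space if and only if, for all $r,\kappa>0$, there are probability densities $(\xi_x)_{x\in X}$ on some measure space such that
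\begin{enumerate}
\item $\|\xi_x-\xi_{x'}\|_1\le\kappa$ whenever $d(x,x')\le r$;
\item $\sup\{\int\min(\xi_x,\xi_{x'}):d(x,x')\ge t\}\to0$ as $t\to\infty$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Any two probability densities satisfy
\[
\|\sqrt\xi-\sqrt{\xi'}\|_2^2\le\|\xi-\xi'\|_1=2-2\int\min(\xi,\xi')\le2\|\sqrt\xi-\sqrt{\xi'}\|_2.
\]
Let $\phi\colon X\to H$ be a coarse embedding into a real Hilbert space, and let $(Z_v)_{v\in H}$ be a centered Gaussian process with $\E Z_vZ_w=\langle v,w\rangle$. For $s>0$ set $\xi_x=\exp(sZ_{\phi(x)}-s^2\|\phi(x)\|^2/2)$. These are probability densities, and
\[
\int\min(\xi_x,\xi_{x'})\le\int\sqrt{\xi_x\xi_{x'}}=e^{-s^2\|\phi(x)-\phi(x')\|^2/8}.
\]
This gives (2). The equality also gives $\|\xi_x-\xi_{x'}\|_1\le s\|\phi(x)-\phi(x')\|$, so (1) holds for small $s$.

Conversely, for $j\ge1$ take densities $\xi^j$ for $r=j$ and $\kappa=2^{-j}$. Choose $t_j\ge j$ such that the supremum in (2) is at most $\frac12$ at $t=t_j$. Fix $o\in X$ and put $\phi(x)=\big((\xi^j_x)^{1/2}-(\xi^j_o)^{1/2}\big)_{j\ge1}$. Then
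\[
\tfrac14\,\#\{j:t_j\le d(x,x')\}\le\|\phi(x)-\phi(x')\|^2\le2d(x,x')+1,
\]
so $\phi$ is a well-defined coarse embedding.
\end{proof}

Without a group action, the pieces of the preimages of two nearby balls need not match up bijectively. We avoid the need for a matching by taking a maximum over the pieces instead of an average. Exponentially decaying weights handle the boundary of the ball, in the spirit of the fact that subexponential growth implies Property~A~\cite{tu}.

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Fix $r>0$ and $\kappa\in(0,1)$. By hypothesis there is an $R>r$ for which $N=N_f(R)$ is finite and
\[
\lambda:=\frac{\log(N/\kappa)}R\le\frac\kappa r.
\]
Let $S>0$ be as in Definition~\ref{def:mult}. For each $y\in Y$, write the preimage of the closed ball $B(y,R)$ as a union of at most $N$ nonempty sets $U_{y,i}$ of diameter at most $S$. Choose points $x_{y,i}\in U_{y,i}$, and let $t_{y,i}$ be the distance from $y$ to $f(U_{y,i})$. By Lemma~\ref{lem:criterion} there are densities $(\xi_x)_{x\in X}$ satisfying (2) and such that $\|\xi_x-\xi_{x'}\|_1\le\kappa/N$ whenever $d(x,x')\le2S$. Define
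\[
\eta_y=\max_i\,e^{-\lambda t_{y,i}}\,\xi_{x_{y,i}}.
\]
Since $f$ is surjective, some $t_{y,i}$ is zero, and so $\|\eta_y\|_1\ge1$. We verify the conditions of Lemma~\ref{lem:criterion} for the densities $\bar\eta_y=\eta_y/\|\eta_y\|_1$.

Suppose $d(y,y')\le r$. We claim that for each $i$,
\begin{equation}\label{eq:piece}
\int\big(e^{-\lambda(t_{y,i}+r)}\xi_{x_{y,i}}-\eta_{y'}\big)_+\le\frac\kappa N.
\end{equation}
If $t_{y,i}+r\ge R$, this holds because $e^{-\lambda R}=\kappa/N$. Otherwise, take a sequence of points $x\in U_{y,i}$ along which $d(y,f(x))$ tends to $t_{y,i}$. Eventually $f(x)\in B(y',R)$, so a subsequence lies in a single set $U_{y',j}$. For this $j$ we have $t_{y',j}\le t_{y,i}+r$ and $d(x_{y,i},x_{y',j})\le2S$. The integrand in~\eqref{eq:piece} is then at most $|\xi_{x_{y,i}}-\xi_{x_{y',j}}|$, which proves the claim.

Summing~\eqref{eq:piece} over $i$ gives $\int(e^{-\lambda r}\eta_y-\eta_{y'})_+\le\kappa$. Therefore
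\[
\int(\eta_y-\eta_{y'})_+\le(1-e^{-\lambda r})\|\eta_y\|_1+\kappa\le2\kappa\|\eta_y\|_1.
\]
The same holds with $y$ and $y'$ exchanged, so
\[
\|\bar\eta_y-\bar\eta_{y'}\|_1\le\frac{2\|\eta_y-\eta_{y'}\|_1}{\max(\|\eta_y\|_1,\|\eta_{y'}\|_1)}\le8\kappa.
\]
As $\kappa$ is arbitrary, this is condition (1).

For any $y,y'\in Y$ we have
\[
\int\min(\bar\eta_y,\bar\eta_{y'})\le\sum_{i,j}\int\min(\xi_{x_{y,i}},\xi_{x_{y',j}}),
\]
a sum of at most $N^2$ terms. Also $d(f(x_{y,i}),f(x_{y',j}))\ge d(y,y')-2R$. Because $f$ is bornologous, the distances $d(x_{y,i},x_{y',j})$ tend to infinity uniformly as $d(y,y')\to\infty$. Condition (2) for $\bar\eta$ thus follows from condition (2) for $\xi$.
\end{proof}

\begin{Remark}\label{rem:exp}
Theorem~\ref{thm:mult} fails if $N_f$ is allowed to grow exponentially. Let $Y$ be the vertex set of a connected graph of bounded degree obtained by attaching a sequence of expanders along a ray. Then $Y$ does not coarsely embed into Hilbert space~\cite[Chapter 11]{roe}. Let $X=\{2^j:j\ge1\}\subseteq\R$. Only finitely many pairs of distinct points of $X$ lie within any given distance, so any bijection $f\colon X\to Y$ is bornologous. Its multiplicity $N_f(R)$ is at most the largest size of an $R$-ball in $Y$, which is $e^{O(R)}$.
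\end{Remark}

\section{Concluding remarks}

\subsection{Flat manifolds and orbifolds}

Eriksson-Bique~\cite{eb} proved that the Euclidean distortion of a compact flat manifold or orbifold $\R^n/\Gamma$ is bounded in terms of $n$ alone. Theorem~\ref{thm:main} gives a nearly linear bound. By Bieberbach's theorem, the translations in the crystallographic group $\Gamma$ form a lattice $\Lambda$, and $\Gamma/\Lambda$ is isomorphic to a finite subgroup of $GL_n(\mathbb Z)$. By Minkowski's bound this group has order at most $(2n)!$. Agarwal, Regev and Tang~\cite{art} showed that $c_2(\R^n/\Lambda)=O(\sqrt{n\log n})$ for every lattice. Applying Theorem~\ref{thm:main} to the action of $\Gamma/\Lambda$ on $\R^n/\Lambda$, we obtain
\[
c_2(\R^n/\Gamma)=O(n\log n)\qquad(n\ge2).
\]

\subsection{Symmetric groups and finite-dimensional targets}

Theorems~\ref{thm:main} and~\ref{thm:sharp} determine the largest contortion of a group of any given order up to an absolute constant. For a particular nonabelian group a small gap can remain. For instance, they place $\Upsilon(S_k)$ between constant multiples of $\sqrt k$ and $\sqrt{k\log k}$. The lower bound is not obtained from the action on point clouds, so it does not show that Corollary~\ref{cor:clouds} is close to optimal.

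\begin{Question}
Is $\Upsilon(G)$ comparable to $\sqrt{\log|G|}$ for all nontrivial finite groups $G$?
\end{Question}

Max filter banks and sorting-based embeddings have finite-dimensional targets and are often cheap to evaluate. The map $\Phi$ has an infinite-dimensional target, and we make no claim about the cost of computing it.

\begin{Question}
If $G$ is a nontrivial finite subgroup of $O(n)$, does $\R^n/G$ embed with distortion $O(\sqrt{\log|G|})$ into a Euclidean space of dimension polynomial in $n$ and $\log|G|$?
\end{Question}

\begin{thebibliography}{99}

\bibitem{art} I.~Agarwal, O.~Regev and Y.~Tang, \emph{Nearly optimal embeddings of flat tori}, APPROX/RANDOM 2020; arXiv:2005.00098.

\bibitem{anderson} C.~Anderson, \emph{Bilipschitz polarization of orthogonal quotients}, arXiv:2612.00493.

\bibitem{bdmqv} B.~Blum-Smith, H.~Derksen, D.~G.~Mixon, Y.~Qaddura and B.~Vose, \emph{Estimating the Euclidean distortion of an orbit space}, arXiv:2506.04425.

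\bibitem{cimp} J.~Cahill, J.~W.~Iverson, D.~G.~Mixon and D.~Packer, \emph{Group-invariant max filtering}, Found. Comput. Math., published online 2024.

\bibitem{dg} M.~Dadarlat and E.~Guentner, \emph{Constructions preserving Hilbert space uniform embeddability of discrete groups}, Trans. Amer. Math. Soc. \textbf{355} (2003).

\bibitem{dv} J.~Dydak and \v Z.~Virk, \emph{Preserving coarse properties}, Rev. Mat. Complut. \textbf{29} (2016).

\bibitem{dwtfb} N.~Dym, M.~Wellershoff, E.~Tsoukanis, D.~Freeman and R.~Balan, \emph{Quantitative bounds for sorting-based permutation-invariant embeddings}, preprint, 2025.

\bibitem{eb} S.~Eriksson-Bique, \emph{Quantitative bi-Lipschitz embeddings of bounded curvature manifolds and orbifolds}, Geom. Topol. \textbf{22} (2018); arXiv:1507.08211.

\bibitem{gsv} D.~Guo, S.~Shamai and S.~Verd\'u, \emph{Mutual information and minimum mean-square error in Gaussian channels}, IEEE Trans. Inform. Theory \textbf{51} (2005).

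\bibitem{hr} I.~Haviv and O.~Regev, \emph{The Euclidean distortion of flat tori}, J. Topol. Anal. \textbf{5} (2013).

\bibitem{kn} S.~Khot and A.~Naor, \emph{Nonembeddability theorems via Fourier analysis}, Math. Ann. \textbf{334} (2006); arXiv:math/0510547.

\bibitem{klmn} R.~Krauthgamer, J.~R.~Lee, M.~Mendel and A.~Naor, \emph{Measured descent: a new embedding method for finite metrics}, Geom. Funct. Anal. \textbf{15} (2005).

\bibitem{mq} D.~G.~Mixon and Y.~Qaddura, \emph{Injectivity, stability, and positive definiteness of max filtering}, arXiv:2212.11156.

\bibitem{mv} T.~Miyata and \v Z.~Virk, \emph{Dimension-raising maps in a large scale}, Fund. Math. \textbf{223} (2013).

\bibitem{roe} J.~Roe, \emph{Lectures on coarse geometry}, University Lecture Series 31, Amer. Math. Soc., 2003.

\bibitem{sabatini} L.~Sabatini, \emph{Nilpotent subgroups of class $2$ in finite groups}, Proc. Amer. Math. Soc. \textbf{150} (2022); arXiv:2107.13506.

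\bibitem{schoenberg} I.~J.~Schoenberg, \emph{Metric spaces and positive definite functions}, Trans. Amer. Math. Soc. \textbf{44} (1938).

\bibitem{tu} J.-L.~Tu, \emph{Remarks on Yu's ``property A'' for discrete metric spaces and groups}, Bull. Soc. Math. France \textbf{129} (2001).

\bibitem{weighill} T.~Weighill, \emph{Coarse embeddings of quotients by finite group actions}, arXiv:2310.09369.

\bibitem{yu} G.~Yu, \emph{The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space}, Invent. Math. \textbf{139} (2000).

\end{thebibliography}

\end{document}
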